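\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,mathtools}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{example}{Example}
\numberwithin{equation}{section}

\newcommand\Def[1]{{\bf #1}}
\newcommand\ZZ{\mathbb{Z}}
\newcommand\QQ{\mathbb{Q}}
\newcommand\RR{\mathbb{R}}
\newcommand\TT{\mathbb{T}}
\newcommand\Pol{\mathsf{P}}
\newcommand\Qol{\mathsf{Q}}
\newcommand\ehr{\operatorname{ehr}_\ZZ}
\newcommand\rehr{\operatorname{ehr}_\RR}
\DeclareMathOperator\lcm{lcm}
\DeclareMathOperator\vol{vol}
\DeclareMathOperator\conv{conv}
\DeclareMathOperator\lin{lin}
\DeclareMathOperator\num{num}
\DeclareMathOperator\GL{GL}
\newcommand\ba{\mathbf{a}}
\newcommand\be{\mathbf{e}}
\newcommand\bu{\mathbf{u}}
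\newcommand\bv{\mathbf{v}}
\newcommand\bw{\mathbf{w}}
\newcommand\bx{\mathbf{x}}
\newcommand\bz{\mathbf{z}}
\newcommand\bzero{\mathbf{0}}

\begin{document}

\title{Periods in Rational Ehrhart Theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The number of lattice points in a rational or real dilate of a rational polytope is a quasipolynomial in the dilation factor. Beck, Elia, and Rehberg bounded its period through a generating function. They asked how far the period can fall below their bound, and how this compares with classical period collapse. We show that the bound is attained, coefficient by coefficient, by all lattice translates of a given polytope outside finitely many hyperplanes. We then determine, in every dimension, exactly which combinations of face indices, rational periods, and classical periods occur. In particular, every sequence of positive integers is the period sequence of a convex rational polytope, which was previously known for nonconvex polytopal balls.
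\end{abstract}

\maketitle

\section{Introduction}

Let $\Pol\subseteq\RR^d$ be a \Def{rational $d$-polytope}, the convex hull of finitely many rational points that affinely span $\RR^d$. By a theorem of Ehrhart~\cite{ehrhart}, the function $\ehr(\Pol;n)\coloneqq|n\Pol\cap\ZZ^d|$ on the positive integers is a \Def{quasipolynomial}, a polynomial with periodic coefficients. Linke~\cite{linke} showed that this remains true for rational and real dilation factors $\lambda>0$ (see also~\cite{bbkv,caochen}):
\[
 \rehr(\Pol;\lambda)\ \coloneqq\ |\lambda\Pol\cap\ZZ^d|\ =\ \vol(\Pol)\,\lambda^d+\sum_{i=0}^{d-1}c_i(\Pol;\lambda)\,\lambda^i ,
\]
where the $c_i$ are periodic. This function is determined by its rational values. Its \Def{period} is the least common period of the $c_i$.

Beck, Elia, and Rehberg~\cite{ber} encoded this function in a series. Write the facet inequalities of $\Pol$ with coprime integer coefficients, and let the \Def{codenominator} $r$ be the least common multiple of the nonzero right-hand sides. The main theorem of~\cite{ber} says that if $m\in\ZZ_{>0}$ and $\frac mr\Pol$ is a lattice polytope, then
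\begin{equation}\label{eq:ber}
 1+\sum_{n>0}\rehr\left(\Pol;\tfrac nr\right)t^{n/r}\ =\ \frac{\operatorname{h}^*_\QQ(\Pol;t)}{(1-t^{m/r})^{d+1}}
\end{equation}
with a numerator in $\ZZ_{\ge0}[t^{1/r}]$, and so the period divides $\frac mr$. The authors ask how much smaller the period can be, and how this \Def{period collapse} compares with the classical one. Our goal is to replace their upper bound by exact statements.

For positive rationals we write $x\mid y$ if $y/x\in\ZZ$, and $\num(x)$ for the numerator of $x$ in lowest terms. For a face $F$ with direction space $\lin F$ and a point $\bx_F\in F$, put
\[
 \Lambda(F)\ \coloneqq\ \{\lambda\in\RR:\ \lambda\bx_F\in\ZZ^d+\lin F\}.
\]
For $0\le i\le d-1$ we consider the following numbers.
\begin{itemize}
\item The \Def{rational index} $q_i(\Pol)$ is the least positive number that lies in $\Lambda(F)$ for all $i$-faces $F$. Its numerator $m_i(\Pol)$ is McMullen's \Def{$i$-index}~\cite{mcmullen}.
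\item The \Def{rational period} $p_i(\Pol)$ is the least positive period of $c_i(\Pol;\cdot)$.
\item The \Def{integral period} $s_i(\Pol)$ is the least period of the restriction of $c_i(\Pol;\cdot)$ to $\ZZ$.
\end{itemize}
Thus $m_0$ is the denominator of $\Pol$, and $q_0$ is the least admissible value of $\frac mr$ in~\eqref{eq:ber}. (Evaluating the facet inequalities at the vertices of $q_0\Pol$ shows that $rq_0\in\ZZ$.) Linke proved the refined bound $p_i\mid q_i$, with equality for $i=d-1$. Our first result is that equality holds for every $i$ after almost any lattice translation.

\begin{theorem}\label{thm:generic}
For every rational $d$-polytope $\Pol$ there are finitely many affine hyperplanes such that, for all $\bv\in\ZZ^d$ outside them,
\[
 p_i(\Pol+\bv)\ =\ q_i(\Pol+\bv)\qquad(0\le i\le d-1).
\]
In particular, the period of $\rehr(\Pol+\bv;\lambda)$ equals the least value of $\frac mr$ admissible for $\Pol+\bv$.
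\end{theorem}

\begin{example}
The exceptions are needed. Let $\Pol=\conv\{(\pm1,0),(0,\frac12)\}$ and $\bv=(0,H)$ with $H\in\ZZ$, so that $q_0(\Pol+\bv)=2$. Applying $(x,y)\mapsto(x,y+x)$ to the right half of $\Pol+\bv$ produces a lattice triangle with the same counting function. Hence $p_0(\Pol+\bv)\mid1$.
\end{example}

Our main result lists everything that can happen for an arbitrary polytope.

\begin{theorem}\label{thm:main}
Let $d\ge1$, and let $q_i,p_i\in\QQ_{>0}$ and $s_i\in\ZZ_{>0}$ for $0\le i\le d-1$. These are the rational indices, rational periods, and integral periods of some rational $d$-polytope if and only if
\begin{enumerate}[label=\textnormal{(\roman*)}]
\item $q_{d-1}\mid\dots\mid q_1\mid q_0$, and $p_i\mid q_i$ and $s_i\mid\num(p_i)$ for all $i$;
\item $p_{d-1}=q_{d-1}$ and $s_{d-1}=\num(q_{d-1})$.
\end{enumerate}
They belong to a polytope containing the origin if and only if, in addition,
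\begin{enumerate}[label=\textnormal{(\roman*)},start=3]
\item $p_{d-1}\mid\dots\mid p_1\mid p_0$,
\end{enumerate}
and in that case the origin can be taken in the interior.
\end{theorem}

The necessity of these conditions is known. The relation $s_i\mid\num(p_i)$ is immediate, the value of $s_{d-1}$ is due to Beck--Sam--Woods~\cite{bsw}, and the rest is due to Linke~\cite[Sections 1 and 2]{linke}. What is new is that there are no other restrictions. In particular, (iii) can fail in every possible way when $\bzero\notin\Pol$. In the language of~\eqref{eq:ber} we obtain the following.

\begin{corollary}\label{cor:ber}
Let $d\ge2$, let $p\mid q$ be positive rationals, and let $s$ be a positive divisor of $\num(p)$. There is a rational $d$-polytope $\Pol$ with $\bzero$ in its interior such that the least admissible $\frac mr$ is $q$, the period of $\rehr(\Pol;\lambda)$ is $p$, and the period of $\ehr(\Pol;n)$ is $s$.
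\end{corollary}

\begin{proof}
Take $(q_0,p_0,s_0)=(q,p,s)$, and $q_i=p_i=p/\num(p)$ and $s_i=1$ for $i\ge1$.
\end{proof}

For instance, $(q,p,s)=(3,\frac32,3)$ gives rational collapse without classical collapse. No example of this was known to the authors of~\cite{ber}, although a lattice example can also be had by dilating the pyramid in~\cite[Section~6]{ber} by $4$.

Theorem~\ref{thm:main} also settles a problem about integral dilates, namely which \Def{period sequences} $(s_0,\dots,s_{d-1})$ occur. McAllister--Woods~\cite{mw} showed that the period of $\ehr$ can be any divisor of the denominator. Convex polytopes were known to realize all divisibility chains~\cite{bsw}, all sequences for $d=2$~\cite{mm}, and all sequences $(s_0,s_1,1,\dots,1)$~\cite{mr,mcallister}. McAllister~\cite{mcallister} realized all sequences by polytopal balls that need not be convex. Taking $p_i=q_i=\lcm(s_i,\dots,s_{d-1})$ gives the convex case.

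\begin{corollary}\label{cor:sequences}
Every sequence of $d$ positive integers is the period sequence of a convex rational $d$-polytope.
\end{corollary}

Behind this lies a description of the classical coefficients themselves, up to scaling and polynomials. As usual, $\{x\}\coloneqq x-\lfloor x\rfloor$.

\begin{theorem}\label{thm:universal}
Let $d\ge2$, let $m_{d-1}\mid\dots\mid m_0$ be positive integers, and let $f_i\colon\ZZ\to\QQ$ be $m_i$-periodic. Suppose that $f_{d-1}$ is a constant plus a nonnegative rational combination of functions $-\{n\rho\}$ with $m_{d-1}\rho\in\ZZ$. Then for every sufficiently divisible $M\in\ZZ_{>0}$ there is a rational $d$-polytope $\Qol$ such that
\[
 \ehr(\Qol;n)-M\sum_{i=0}^{d-1}f_i(n)\,n^i
\]
is a polynomial, $m_i(\Qol)=m_i$ for $i\le d-2$, and $m_{d-1}(\Qol)\mid m_{d-1}$.
\end{theorem}

The condition on $f_{d-1}$ is necessary, by~\eqref{eq:facets} below. The factor $M$ cannot be dropped even for integer-valued $f_i$ (Remark~\ref{rem:class}). We make no claim about the polynomial part.

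Several of our tools have precursors. The translated counting function used for Theorem~\ref{thm:generic} goes back to McMullen~\cite{mcmullen}, and was studied in~\cite{dvy,hmy}. Royer~\cite{royer} used the real Ehrhart functions of lattice translates to reconstruct a polytope. Cancelling periodic parts against each other, lifting them by pyramids, and placing the pieces far apart are ideas from~\cite{mm,mr,mcallister}. Our gluing lemmas keep the result convex and also apply to real dilates. Lemma~\ref{lem:invisible} is an instance of the piecewise unimodular maps, or mutations, of~\cite{mw,hm,kw}.

Section~\ref{sec:setup} collects facts about the coefficients, and Section~\ref{sec:translates} proves Theorem~\ref{thm:generic}. Section~\ref{sec:gluing} develops the gluing constructions. We apply them to Theorem~\ref{thm:universal} in Section~\ref{sec:integral} and to Theorem~\ref{thm:main} in Section~\ref{sec:collapse}.

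\section{Coefficients and Periods}\label{sec:setup}

All polytopes are rational and convex. We write the inequality of a facet $F$ as $\langle\ba_F,\bx\rangle\le b_F$ with $\ba_F\in\ZZ^d$ primitive, and call $b_F\in\QQ$ its \Def{height}. The facet is \Def{upper} if $b_F>0$ and \Def{lower} if $b_F<0$. Volumes of faces are normalized by the lattice $\ZZ^d\cap\lin F$. The bracket $[\,\cdot\,]$ is $1$ or $0$ according to whether the enclosed statement holds.

We use two published results. The first is the local formula of Berline--Vergne~\cite{bv}. The \Def{transverse cone} of $\Pol$ along $F$ is the image $\bx_F+C_F$ of the tangent cone along $F$ in $\RR^d/\lin F$. There is a function $\mu$ with
\[
 |\Pol\cap\ZZ^d|\ =\ \sum_F\vol(F)\,\mu(\bx_F+C_F)
\]
for all rational polytopes. Its value depends only on the affine cone and on the lattice and Euclidean structure of the quotient space. It is invariant under lattice translations, and it equals $\frac12-\{b\}$ on $(-\infty,b]\subseteq\RR$. Consequently, for rational $\lambda$,
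\begin{equation}\label{eq:local}
 c_i(\Pol;\lambda)\ =\ \sum_{\dim F=i}\vol(F)\,\mu(\lambda\bx_F+C_F),
\end{equation}
and every rational element of $\Lambda(F)$ is a period of the term of $F$. In particular,
\begin{equation}\label{eq:facets}
 c_{d-1}(\Pol;\lambda)\ =\ \sum_{F\text{ facet}}\vol(F)\left(\tfrac12-\{\lambda b_F\}\right).
\end{equation}

The second is Linke's theorem~\cite[Theorems 1.6 and 1.7]{linke}. With $c_d\coloneqq\vol(\Pol)$, the $c_i$ are piecewise polynomial with a discrete set of rational breakpoints, and away from these
\begin{equation}\label{eq:linke}
 c_i'\ =\ -(i+1)\,c_{i+1}.
\end{equation}
So identities between coefficients extend from $\QQ$ to $\RR$.

For quasipolynomials in $\lambda$, including periodic functions, we write $f\equiv g$ if all coefficients of $f-g$ are $1$-periodic. Then $f-g$ restricts to a polynomial on $\ZZ$. The counting function of a lattice polytope is $\equiv0$.

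\begin{lemma}\label{lem:heights}
For $b>0$, let $w(b)$ be the total volume of the facets of height $b$ minus that of the facets of height $-b$. If $k$ is a period of $c_i$ for some $i\le d-1$, then $kb\in\ZZ$ whenever $w(b)\ne0$.
\end{lemma}

\begin{proof}
By~\eqref{eq:linke}, $k$ is a period of $c_{d-1}$ outside a discrete set. There $c_{d-1}$ is a constant plus $\sum_{b>0}w(b)(\frac12-\{\lambda b\})$. Suppose $b$ is minimal with $w(b)\ne0$ and $kb\notin\ZZ$. The term of $b'$ has its frequencies in $b'\ZZ$. By minimality, no $b'<b$ with $w(b')\neq 0$ divides $b$. So the Fourier coefficient at frequency $b$ is nonzero, which forces $kb\in\ZZ$, a contradiction.
\end{proof}

Since $\sum_b b\,w(b)=d\vol(\Pol)\ne0$, the periods of $c_i$ form a discrete subgroup of $\QQ$. So $p_i$ is well defined.

Next we consider the \Def{jumps}
\[
 J^\pm(\Pol;\lambda)\ \coloneqq\ \rehr(\Pol;\lambda)-\rehr(\Pol;\lambda\mp0)\ =\ \sum_{i=0}^{d-1}j_i^\pm(\Pol;\lambda)\,\lambda^i ,
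\]
where $j_i^\pm(\lambda)\coloneqq c_i(\lambda)-c_i(\lambda\mp0)$. The function $J^+$ counts the lattice points in the union of the upper facets of $\lambda\Pol$, and $J^-$ does the same for the lower facets.

\begin{lemma}\label{lem:jumps}
Let $f_0,\dots,f_{d-1}$ be discretely supported functions with rational periods. If $j_i^+\equiv j_i^-\equiv f_i$ for all $i$, then $c_i\equiv f_i$ for all $i$.
\end{lemma}

\begin{proof}
Put $D_i(\lambda)=(c_i-f_i)(\lambda+1)-(c_i-f_i)(\lambda)$ and $D_d=0$. Both jumps of $c_i-f_i$ are $1$-periodic, so $D_i$ is continuous. It is periodic with mean zero, and $D_i'=-(i+1)D_{i+1}$ outside a discrete set. Descending induction gives $D_i=0$.
\end{proof}

\section{Lattice Translates}\label{sec:translates}

\begin{proof}[Proof of Theorem~\ref{thm:generic}]
Fix $m\in\ZZ_{>0}$ such that $m\Pol$ is a lattice polytope. For rational $\lambda>0$ and $\bu\in\QQ^d$, the local formula gives
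\[
 L(\lambda,\bu)\ \coloneqq\ |(\lambda\Pol+\bu)\cap\ZZ^d|\ =\ \sum_{i=0}^d\gamma_i(\lambda,\bu)\,\lambda^i .
\]
Here $\gamma_i$ is periodic under $m\ZZ\times\ZZ^d$, and $c_i(\Pol+\bv;\lambda)=\gamma_i(\lambda,\lambda\bv)$ for $\bv\in\ZZ^d$. By interpolation, $\gamma_i$ is a combination of the values $L(\lambda+jm,\bu)$, $0\le j\le d$, with coefficients polynomial in $\lambda$. These values are locally constant off the hyperplanes $\langle\ba_F,\bu\rangle+\lambda b_F\in\ZZ$. Hence $\gamma_i$ extends to a bounded function on the torus $\TT\coloneqq\RR^{d+1}/(m\ZZ\times\ZZ^d)$ that is continuous off these hyperplanes, and the displayed identity holds there.

\smallskip
\emph{Step 1. If $i\le d-1$ and $\gamma_i$ is almost everywhere invariant under translation by $(k,\bu_0)$, then}
\begin{equation}\label{eq:shift}
 k\bx_F+\bu_0\in\ZZ^d+\lin F\qquad\text{for every $i$-face }F.
\end{equation}
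Let $\eta\in\ZZ^d$ lie in the relative interior of the outer normal cone of $F$, and write $e(x)=\exp(2\pi\sqrt{-1}\,x)$. Taking the Fourier coefficient at $\eta$ in the variable $\bu$ gives
\[
 \sum_j\widehat\gamma_j(\lambda,\eta)\,\lambda^j\ =\ \int_{\lambda\Pol}e(\langle\eta,\bx\rangle)\,d\bx\ =\ \lambda^d\int_\RR V(\tau)\,e(\lambda\tau)\,d\tau ,
\]
where $V$ is the density of the image of Lebesgue measure on $\Pol$ under $\eta$. The function $V$ is piecewise polynomial of degree at most $d-1$, with breakpoints in $\frac1m\ZZ$. The last breakpoint is $\tau_0=\langle\eta,\bx_F\rangle$. The cap of $\Pol$ of depth $\varepsilon$ in direction $\eta$ has volume of exact order $\varepsilon^{d-i}$. So the last piece of $V$ vanishes at $\tau_0$ to order exactly $d-1-i$.

Repeated integration by parts turns the right side into $\sum_\tau A_\tau(\lambda)e(\lambda\tau)$. The sum runs over the breakpoints, the $A_\tau$ are polynomials, and $\deg A_{\tau_0}=i$. Comparing $m$-periodic coefficients, we see that $\widehat\gamma_i(\lambda,\eta)$ is a trigonometric polynomial in $\lambda$ in which $e(\lambda\tau_0)$ occurs. The invariance says $\widehat\gamma_i(\lambda+k,\eta)\,e(\langle\eta,\bu_0\rangle)=\widehat\gamma_i(\lambda,\eta)$, so $\langle\eta,k\bx_F+\bu_0\rangle\in\ZZ$. These $\eta$ generate $\ZZ^d\cap(\lin F)^\perp$, and~\eqref{eq:shift} follows.

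\smallskip
\emph{Step 2. Only finitely many translations of $\TT$ matter.}
The heights of $\Pol+\bv$ are $b_F+\langle\ba_F,\bv\rangle$. Discard the $\bv$ for which one of them vanishes or two have the same absolute value. These $\bv$ lie on finitely many hyperplanes. Choose positive integers $n_F$ with $\sum n_F\ba_F=\bzero$, and put $D=\sum n_Fb_F>0$. For the remaining $\bv$, Lemma~\ref{lem:heights} shows that every period $k$ of $c_i(\Pol+\bv;\cdot)$ satisfies $k(b_F+\langle\ba_F,\bv\rangle)\in\ZZ$ for all facets. Hence $kD\in\ZZ$. So $(k,k\bv)$ lies in a finite subgroup $G\subset\TT$ that does not depend on $\bv$.

\smallskip
\emph{Step 3.}
Fix $i$ and an element $(k,\bu_0)\in G$ that violates~\eqref{eq:shift}. By Step~1 there is a nonempty open set $O\subseteq\TT$ on which $\gamma_i$ and its translate by $(k,\bu_0)$ are continuous and differ. Choose a real trigonometric polynomial $\varphi$ on $\TT$ with positive mean and $\varphi\le0$ outside $O$. Discard the $\bv$ with $\frac jm+\langle\eta,\bv\rangle=0$ for one of the finitely many nonzero frequencies $(\frac jm,\eta)$ of $\varphi$.

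For the other $\bv$, the mean of $\varphi$ over the circle $\{(\lambda,\lambda\bv)\}$ equals its mean over $\TT$. So the circle meets $O$, and it does so at some rational $\lambda$. Therefore no period $k'$ of $c_i(\Pol+\bv;\cdot)$ has $(k',k'\bv)=(k,\bu_0)$ in $\TT$.

After finitely many such steps, for each remaining $\bv$ and each period $k$ of $c_i(\Pol+\bv;\cdot)$, the pair $(k,k\bv)$ satisfies~\eqref{eq:shift}. This means $k\in\Lambda(F+\bv)$ for all $i$-faces $F$. So $q_i\mid p_i$, and $p_i\mid q_i$ holds by~\eqref{eq:local}.
\end{proof}

\section{Gluing}\label{sec:gluing}

Let $d\ge2$. A vertex of a $d$-polytope $\Gamma$ is \Def{fractional} if it is not in $\ZZ^d$, and a face is \Def{fractional} if all its vertices are. Every other face has $1\in\Lambda(F)$. So the fractional faces determine the indices $m_i(\Gamma)$ and, with their transverse cones, the class of $\rehr(\Gamma;\lambda)$ under $\equiv$. With $F$ running over the facets that contain a fractional vertex, put
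\[
 R(\Gamma)\coloneqq\{\bx:\langle\ba_F,\bx\rangle<b_F\text{ for all }F\},\qquad
 Z(\Gamma)\coloneqq\{\bz:\langle\ba_F,\bz\rangle<0\text{ for all }F\}.
\]
If $\bz\in Z(\Gamma)$ and $K$ is compact, then $K+H\bz\subseteq R(\Gamma)$ for all large $H$. We call $\Gamma$ \Def{one-sided} if $Z(\Gamma)\ne\emptyset$. We call it \Def{lateral} if there are a nonzero $\bz\in Z(\Gamma)$ and a linear form $\xi$ with $\xi(\bz)=0$ and $\xi>0$ on $\Gamma$. Two $d$-polytopes are \Def{compatible} if $\Gamma_1\subseteq R(\Gamma_2)$ and $\Gamma_2\subseteq R(\Gamma_1)$.

\begin{lemma}\label{lem:hull}
If $\Gamma_1,\Gamma_2$ are compatible and $\Gamma=\conv(\Gamma_1\cup\Gamma_2)$, then
\begin{gather*}
 \rehr(\Gamma;\lambda)\equiv\rehr(\Gamma_1;\lambda)+\rehr(\Gamma_2;\lambda),\\
 m_i(\Gamma)=\lcm(m_i(\Gamma_1),m_i(\Gamma_2)),\qquad Z(\Gamma)=Z(\Gamma_1)\cap Z(\Gamma_2).
\end{gather*}
\end{lemma}

\begin{proof}
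Let $\bv$ be a fractional vertex of $\Gamma_1$. Then $\Gamma_2$ lies in the interior of the tangent cone of $\Gamma_1$ at $\bv$. So $\Gamma$ has the same tangent cone at $\bv$, and every supporting hyperplane through $\bv$ misses $\Gamma_2$. Hence $\Gamma$ and $\Gamma_1$ have the same proper faces through $\bv$, with the same transverse cones. The same holds with the roles exchanged, and each vertex of $\Gamma$ is a vertex of $\Gamma_1$ or $\Gamma_2$. Thus the proper fractional faces of $\Gamma$ are the disjoint union of those of $\Gamma_1$ and $\Gamma_2$. Now use~\eqref{eq:local}.
\end{proof}

We say that $\Gamma$ is obtained by \Def{gluing}. The next two lemmas produce compatible pairs. The first uses a lattice translation, which preserves $\ehr$ and the $m_i$ but may change $\rehr$. The second uses only a linear map, which preserves $\rehr$ as well.

\begin{lemma}\label{lem:translate}
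Let $\Gamma_1,\Gamma_2$ be one-sided and let $\bz\in Z(\Gamma_2)$ be a primitive lattice vector. There is $g\in\GL_d(\ZZ)$ such that, for all large integers $H$, the polytopes $\Gamma_1$ and $g(\Gamma_2-H\bz)$ are compatible and their convex hull is one-sided.
\end{lemma}

\begin{proof}
A primitive vector of an open convex cone extends to a lattice basis inside the cone: extend it arbitrarily, then add large multiples of it to the other vectors. Choose bases $\bz,\bz_2,\dots,\bz_d$ in $Z(\Gamma_2)$ and $\bw_1,\dots,\bw_d$ in $Z(\Gamma_1)$. Let $g\bz=-\bw_1$ and $g\bz_j=\bw_j$ for $j\ge2$. For large $H$ we have $g\Gamma_2+H\bw_1\subseteq R(\Gamma_1)$ and $g^{-1}\Gamma_1+H\bz\subseteq R(\Gamma_2)$, which is compatibility. Moreover $\bw_2\in Z(\Gamma_1)\cap gZ(\Gamma_2)$.
\end{proof}

\begin{lemma}\label{lem:linear}
Let $\Gamma_1,\Gamma_2$ be lateral. There is $g\in\GL_d(\ZZ)$ such that $\Gamma_1$ and $g\Gamma_2$ are compatible and their convex hull is one-sided. If $d\ge3$, the hull can be made lateral.
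\end{lemma}

\begin{proof}
By perturbing and rescaling, we may take the pairs $(\bz,\xi)$ for $\Gamma_1$ and $\Gamma_2$ integral and primitive. The group $\GL_d(\ZZ)$ is transitive on such pairs. So we may assume that $\be_1\in Z(\Gamma_1)\cap Z(\Gamma_2)$, that $x_2>0$ on $\Gamma_1$, and that $x_2<0$ on $\Gamma_2$. Let $g\bx=\bx-Hx_2\be_1$. Then $g$ moves $\Gamma_2$, and $g^{-1}$ moves $\Gamma_1$, far in direction $\be_1$. So $\Gamma_1$ and $g\Gamma_2$ are compatible for large $H$. Also $\be_1=g\be_1\in Z(\Gamma_1)\cap gZ(\Gamma_2)$.

For $d\ge3$, put $\bz=\be_1+\varepsilon^2\be_2+\varepsilon\be_3$ and $\xi=\varepsilon^2x_1+x_2-2\varepsilon x_3$, so that $\xi(\bz)=0$. Fix $\varepsilon>0$ so small that $\bz\in Z(\Gamma_1)$ and $\xi>0$ on $\Gamma_1$. For large $H$ we have $\xi(g\bx)=\xi(\bx)-H\varepsilon^2x_2>0$ on $\Gamma_2$, and $g^{-1}\bz=\bz+H\varepsilon^2\be_1\in Z(\Gamma_2)$.
\end{proof}

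We need two building blocks. The first moves the contribution of a vertex to a higher coefficient. Let $\Delta\subseteq\RR^k$ be a $k$-polytope with exactly one fractional vertex $\bv$, and let $\Delta'$ be the convex hull of its other vertices. For $i=d-k\ge0$, define the \Def{flare}
\[
 \widetilde\Delta\ \coloneqq\ \conv\left(\{\bv\}\times[2,3]^i\ \cup\ \Delta'\times[1,4]^i\right)\ \subseteq\ \RR^d .
\]

\begin{lemma}\label{lem:flare}
The flare is one-sided, and it is lateral if $i\ge1$. Its index $m_j$ is the denominator of $\bv$ for $j\le i$, and is $1$ for $j>i$. Moreover $c_i(\widetilde\Delta;\cdot)\equiv c_0(\Delta;\cdot)$, and $c_j(\widetilde\Delta;\cdot)\equiv0$ for $j>i$.
\end{lemma}

\begin{proof}
The fractional faces are the faces of $F=\{\bv\}\times[2,3]^i$. The face $F$ has volume $1$, and its transverse cone is the tangent cone of $\Delta$ at $\bv$. This gives the statements on $m_j$ and $c_j$. At each vertex of $F$, the feasible directions include $(\bw-\bv,\bu)$ for all $\bw\in\Delta'$ and $\bu\in[-1,1]^i$. So if $\bz'$ points from $\bv$ into the interior of $\Delta$, then $(\bz',\bzero)\in Z(\widetilde\Delta)$. For $i\ge1$, take $\xi=x_d$.
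\end{proof}

The second block raises an index without affecting any period.

\begin{lemma}\label{lem:invisible}
Let $0\le i\le d-2$, and let $q\ge2$ be an integer. There is a $d$-polytope $W$ with $-\be_d\in Z(W)$, with $m_j(W)=q$ for $j\le i$ and $m_j(W)=1$ for $j>i$, and with $\rehr(W+H\be_d;\lambda)\equiv0$ for all $H\in\ZZ$.
\end{lemma}

\begin{proof}
Let $S=[0,1]^i\times\{0\}^{d-2-i}$ and
\[
 \Sigma=\conv\left(S\times\{\tfrac1q\}\ \cup\ [-1,2]^{d-2}\times\{0\}\right)\subseteq\RR^{d-1}.
\]
The pyramid $\{(x_1,(1+x_1)\bw):-1\le x_1\le q-1,\ \bw\in\Sigma\}$ is a lattice polytope. It has the form $\{(\bx,y):\bx\in B,\ 0\le y\le f(\bx)\}$ with $f$ concave. Put
\[
 W\ \coloneqq\ \{(\bx,y):\ \bx\in B,\ -q\le y\le f(\bx)-\max(x_1,0)\}.
\]
Omitting the term $\max(x_1,0)$ gives a lattice polytope $W'$. Counting in vertical lines, we find
\[
 \rehr(W+H\be_d;\lambda)\ =\ \rehr(W'+H\be_d;\lambda)-\sum_{\bx\in\lambda B^+\cap\ZZ^{d-1}}x_1 ,
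\]
where $B^+=B\cap\{x_1\ge0\}$. The sum is the difference of the counting functions of the lattice polytopes $\{(\bx,y):\bx\in B^+,\ 0\le y\le x_1\}$ and $B^+$. So the right side is $\equiv0$.

Every vertex of $W$ has $x_1\in\{-1,0,q-1\}$, and the fractional ones lie in $F=\{0\}\times S\times\{\frac1q\}$. Since $f(\bx)\le(1+x_1)/q$, we have $y+(\frac12-\frac1q)x_1\le\frac1q-\frac12|x_1|$ on $W$. This shows that $F$ is a face, which gives the indices. Finally, $F$ lies on the top of $W$ over the interior of $B$, so $-\be_d\in Z(W)$.
\end{proof}

\section{Integral Dilations}\label{sec:integral}

In this section all functions are restricted to $\ZZ$. We first show that vertices can contribute anything to $c_0$.

\begin{lemma}\label{lem:vertex}
Let $k\ge2$ and $q\ge1$. Up to a constant, every $q$-periodic function $\ZZ\to\QQ$ is a nonnegative rational combination of functions $c_0(\Delta;\cdot)$, where each $\Delta\subseteq\RR^k$ has exactly one fractional vertex and $q\Delta$ is a lattice polytope.
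\end{lemma}

\begin{proof}
Passing from $\Delta$ to the pyramid $\conv(\{\bzero\}\cup\Delta\times\{1\})$ replaces $\ehr$ by its partial sums. This acts on $c_0$ as the inverse of the difference operator, which is a bijection on $q$-periodic functions modulo constants. So we may assume $k=2$, and also $q\ge2$.

Let $\rho\in\frac1q\ZZ\cap(0,1)$, $N\in\{q,2q\}$, $X=N(1-\rho)$, and $\theta=\{n\rho\}$. Consider
\[
 \Delta_1=\conv\{(0,\rho),(\pm N\rho,0)\},\qquad \Delta_2=\conv\{(0,\rho),(\pm X,1-X)\}.
\]
The sum $\Phi(K)\coloneqq\sum_{j=0}^{K-1}\lfloor j/N\rfloor$ equals $\frac N2\bigl(y^2-y+\{y\}(1-\{y\})\bigr)$ with $y=K/N$. Counting in vertical lines, we get, modulo polynomials in $n$,
\begin{align*}
 \ehr(\Delta_1;n)&\equiv\sum_{|x|\le nN\rho}\left\lfloor n\rho-\tfrac{|x|}N\right\rfloor\equiv2\Phi(nN\rho)+\lfloor n\rho\rfloor\equiv N\theta(1-\theta)-\theta,\\
 \ehr(\Delta_2;n)&\equiv\sum_{|x|\le nX}\left\lfloor n\rho+\tfrac{|x|}N\right\rfloor\equiv-2\Phi(nN\rho)-\lfloor n\rho\rfloor\equiv-N\theta(1-\theta)+\theta.
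\end{align*}
So the nonnegative combinations contain the linear span of all $\{n\rho\}$ and $\{n\rho\}(1-\{n\rho\})$ with $\rho\in\frac1q\ZZ$. It remains to show that a real function $w$ on $\ZZ/q\ZZ$ that is orthogonal to these functions and to the constants is zero.

We use the following fact, which also underlies the classical linear independence of cotangent values~\cite{chowla}. \emph{Let $G$ be $q$-periodic with $G(0)=0$, and suppose $\sum_{\ell\ge1}G(\ell j)\,\ell^{-\kappa}=0$ for all $j$. If $\kappa=2$, or if $\kappa=1$ and $G$ is odd, then $G=0$.} Suppose not, and let $g$ be the largest value of $\gcd(j,q)$ with $G(j)\ne0$. Then $\ell\mapsto G(\ell g)$ is a nonzero function supported on the units modulo $q/g$. So it is a combination $\sum a_\chi\chi$ of Dirichlet characters, all odd if $G$ is odd. Taking $j=ug$ for the units $u$ gives $a_\chi L(\kappa,\chi)=0$ for each $\chi$. This contradicts the nonvanishing of $L(2,\chi)$ and, for $\chi$ nonprincipal, of $L(1,\chi)$.

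Now $\{x\}(1-\{x\})=\frac16-\sum_{\ell\ge1}\cos(2\pi\ell x)/(\pi\ell)^2$. The fact with $\kappa=2$, applied to $G(j)=\sum_nw(n)\cos(2\pi nj/q)$, shows that $w$ is odd. So $w$ is orthogonal to the odd part of $\{n\rho\}$, which is
\[
 ((n\rho))\ \coloneqq\ -\sum_{\ell\ge1}\frac{\sin(2\pi\ell n\rho)}{\pi\ell}.
\]
The fact with $\kappa=1$, applied to $G(j)=\sum_nw(n)\sin(2\pi nj/q)$, gives $w=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:universal}]
We prove in addition that $\Qol$ can be taken one-sided.

Let $\mathcal S$ be the set of tuples $(c_0,\dots,c_{d-1})$, with entries taken modulo constants, of one-sided $d$-polytopes $\Gamma$ with $m_i(\Gamma)\mid m_i$ for all $i$. It contains zero, and it is closed under addition by Lemmas~\ref{lem:hull} and~\ref{lem:translate}. Let $\mathcal C$ be the cone of its nonnegative rational multiples.

Let $i\le d-2$, and take the flares of the polytopes in Lemma~\ref{lem:vertex} with $k=d-i$ and $q=m_i$. By Lemma~\ref{lem:flare}, $\mathcal C$ contains a tuple whose entries above $i$ vanish and whose $i$th entry is any prescribed $m_i$-periodic function. Each lower entry $j$ is $m_j$-periodic. By induction on $i$, the cone $\mathcal C$ contains every tuple $(g_0,\dots,g_{d-2},0)$ in which $g_j$ is $m_j$-periodic.

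For $0<\rho<1$ with $m_{d-1}\rho\in\ZZ$, the flare of the segment $[0,\rho]$ has last entry $-\{n\rho\}$. Hence $(f_0,\dots,f_{d-1})\in\mathcal C$, and all its sufficiently divisible multiples lie in $\mathcal S$. Finally, for each $i\le d-2$ with $m_i\ge2$, glue on the polytope of Lemma~\ref{lem:invisible} with $q=m_i$. This makes the indices exact.
\end{proof}

\begin{remark}\label{rem:class}
The factor $M$ has an arithmetic reason. Let $d=2$ and $f_1=0$, and let $f_0(n)$ be $\pm1$ if $n$ is congruent to $\pm1$ modulo $23$, and $0$ otherwise. We claim that $3\mid M$ whenever $\ehr(\Qol;n)-Mf_0(n)$ is a polynomial.

Since $c_1$ is constant, each edge of $\Qol$ spans a line through lattice points~\cite{bsw}. So a half-open edge of $n\Qol$ contains $\lfloor n\beta\rfloor-\lfloor n\alpha\rfloor$ lattice points, for some $\alpha,\beta\in\QQ$. By Ehrhart--Macdonald reciprocity, the boundary count is $\ehr(\Qol;n)-\ehr(\Qol;-n)$. Taking odd periodic parts shows that $2Mf_0$ is an integer combination of functions $((n\rho))$ with $0<\rho<\frac12$.

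By the proof of Lemma~\ref{lem:vertex}, those with $q\rho\in\ZZ$ span the odd $q$-periodic functions, so by counting dimensions they form a basis. Hence only $\rho\in\frac1{23}\ZZ$ can occur. Pair with the Legendre symbol $\chi$ modulo $23$. The function $2Mf_0$ gives $4M$, while $\sum_{n=1}^{22}\chi(n)((\frac{nj}{23}))=-3\chi(j)$. So $3\mid M$. The $3$ is the class number of $\QQ(\sqrt{-23})$.
\end{remark}

\section{Period Collapse}\label{sec:collapse}

We now prove the sufficiency of the conditions in Theorem~\ref{thm:main}. For $d=1$, the segment $[-1/q_0,1/q_0]$ works, so let $d\ge2$.

Choose $\sigma\in\ZZ_{>0}$ such that all $\sigma p_i$ are integers $\ge3$, and replace $p_i,q_i$ by $\sigma p_i,\sigma q_i$. We have $c_i(\sigma\Qol;\lambda)=\sigma^ic_i(\Qol;\sigma\lambda)$. So it suffices to find $\Qol$ with the new, integral, $q_i$ and $p_i$ such that $n\mapsto c_i(\Qol;\sigma n)$ has least period $s_i$. Put $\ell_i\coloneqq s_i\gcd(p_i,\sigma)$. Conditions (i) and (ii) give
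\[
 \ell_i\mid p_i,\qquad \ell_{d-1}=p_{d-1},\qquad \ell_i/\gcd(\ell_i,\sigma)=s_i .
\]
Call a one-sided $d$-polytope $\Gamma$ a \Def{model} if, for every $i$:
\begin{enumerate}[label=\textnormal{(M\arabic*)}]
\item $m_i(\Gamma)\mid q_i$;
\item the \emph{integer} periods of $c_i(\Gamma;\cdot)\colon\RR\to\RR$ are exactly the multiples of $p_i$;
\item $n\mapsto c_i(\Gamma;\sigma n)$ has least period $s_i$ on $\ZZ$.
\end{enumerate}
The last two conditions depend only on the class of $c_i$ under $\equiv$. Condition (M3) holds if, on $\ZZ$ and up to a constant, $c_i$ is a nonzero multiple of $\{n/\ell_i\}$ or of $[\,\ell_i\mid n\,]$.

\begin{lemma}\label{lem:model}
If $\Gamma$ is a model, then some polytope $\Qol\supseteq\Gamma$ has the required data.
\end{lemma}

\begin{proof}
For each $i\le d-2$, glue on the polytope of Lemma~\ref{lem:invisible} with $q=q_i$, using Lemma~\ref{lem:translate} with $\bz=-\be_d$. The result, still called $\Gamma$, is a model with $m_i(\Gamma)=q_i$ for $i\le d-2$. This also holds for $i=d-1$, because $p_{d-1}\mid m_{d-1}(\Gamma)\mid q_{d-1}$. It remains to exclude nonintegral periods.

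Choose lattice coordinates with $\be_d\in Z(\Gamma)$. For a large integer $H_1$, glue on the cube $[-1,1]^d+H_1\be_d$ and call the result $\Gamma_1$. Let
\[
 K=\left\{\bx\in[0,2]\times[0,1]^{d-2}\times[-2,0]:\ x_1+x_d\le1\right\},
\]
a lattice polytope, and put $\Qol=\conv(\Gamma_1\cup(K+H\be_d))$ for a much larger integer $H$. By Lemma~\ref{lem:hull}, $\Qol$ is a model with $m_i(\Qol)=q_i$. It has facets $x_d\le H$ and $x_1+x_d\le H+1$.

For large $H$ we have $K+H\be_d\subseteq\frac H{H_1}\Gamma_1$. An inequality $\langle\ba,\bx\rangle\le b$ with $b<0$ that holds on $\Gamma_1$ is strict on $\frac H{H_1}\Gamma_1$. So every lower facet of $\Qol$ is a facet of $\Gamma_1$, and none has height $-H$ or $-H-1$ once $H$ is large. By Lemma~\ref{lem:heights}, every period $k$ of every $c_i(\Qol;\cdot)$, $i\le d-1$, has $kH,k(H+1)\in\ZZ$. So $k$ is an integer, and $p_i(\Qol)=p_i$. Since $q_i(\Qol)$ is such a period, $q_i(\Qol)=m_i(\Qol)=q_i$.
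\end{proof}

\subsection{Polytopes containing the origin}\label{sec:origin}
Assume (iii). Apply Theorem~\ref{thm:universal} with $m_i=p_i$ and $f_i(n)=-\{n/\ell_i\}$. We get a one-sided $\Gamma_2$ satisfying (M3), with $m_i(\Gamma_2)=p_i$ for all $i$. For $i=d-1$ this equality holds because $f_{d-1}$ has least period $p_{d-1}$.

Choose a primitive $\bz\in Z(\Gamma_2)$ that is parallel to none of the hyperplanes of Theorem~\ref{thm:generic} for $\Gamma_2$. For large $H$, the periods of $c_i(\Gamma_2-H\bz;\cdot)$ are the multiples of $q_i(\Gamma_2-H\bz)$. So its integer periods are the multiples of $m_i(\Gamma_2)=p_i$. Lemma~\ref{lem:translate} with $\Gamma_1=[-1,1]^d$ now gives a model containing this cube. With Lemma~\ref{lem:model}, this proves the second part of Theorem~\ref{thm:main}.

\subsection{Blocks with prescribed jumps}
Without (iii), we arrange that the points entering through upper facets are balanced by the points leaving through lower facets, and then apply Lemma~\ref{lem:jumps}.

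We start with a count in the plane. Let $\rho>0$ and $\nu\in\ZZ_{>0}$ with $\nu\rho\in\ZZ$. Consider a segment from $(0,\rho)$ to a lattice point, with slope in $\frac1\nu+\ZZ$. The line through its $\lambda$th dilate contains lattice points only if $\lambda\nu\rho\in\ZZ$. In that case their abscissas are $\nu(j-\lambda\rho)$ with $j\in\ZZ$. So the number of lattice points on the dilate is
\begin{equation}\label{eq:edge}
 \equiv\ \begin{cases}
 \phantom{-}\{\lambda\rho\}\,[\lambda\nu\rho\in\ZZ]&\text{if it runs to the right and we omit }(0,\lambda\rho),\\
 -\{\lambda\rho\}\,[\lambda\nu\rho\in\ZZ]&\text{if it runs to the left and we keep }(0,\lambda\rho).
 \end{cases}
\end{equation}

\emph{Triangles.} For an integer $p\ge2$, put $\psi_p(\lambda)\coloneqq\{\lambda/p\}\,[\lambda\in\frac12+\ZZ]$. This function vanishes on $\ZZ$, and its integer periods are the multiples of $p$. Let $\Delta^\pm$ be triangles with vertex $(0,\frac1p)$ and two lattice vertices, one on each side of the vertical axis. The slopes of the left and right edges at $(0,\frac1p)$ are
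\[
 \tfrac1p\ \text{ and }\ \tfrac1{2p}-1\quad\text{for }\Delta^+,\qquad\qquad \tfrac1p-1\ \text{ and }\ \tfrac1{2p}\quad\text{for }\Delta^-.
\]
These two edges are upper for $\Delta^+$ and lower for $\Delta^-$. By~\eqref{eq:edge},
\begin{equation}\label{eq:triangle}
 J^\pm(\Delta^\pm;\lambda)\equiv\psi_p(\lambda),\qquad J^\mp(\Delta^\pm;\lambda)\equiv0 .
\end{equation}

\emph{Trapezoids.} Put $a\coloneqq p_{d-1}\ge3$, and let $\beta\in\frac1a+\ZZ$ be large. Choose integers $y^\pm$ congruent to $a\beta$ modulo $a-1$, with $\beta-a<y^+<\beta<y^-<\beta+a$. Define
\begin{align*}
 \Theta^+&\coloneqq\{y^+\le y\le\beta,\ \ ay-x\le a\beta,\ \ (a-1)x+y\le a\beta\},\\
 \Theta^-&\coloneqq\{\beta\le y\le y^-,\ \ (a-1)x+ay\ge a\beta,\ \ (a+1)y-x\ge a\beta\}.
\end{align*}
Both have the edge $[0,\beta]\times\{\beta\}$ and two lattice vertices. This edge and its two neighbors are upper for $\Theta^+$ and lower for $\Theta^-$. The left neighbor has slope in $\frac1a+\ZZ$. The map $(x,y)\mapsto(x-y,y)$ takes the right neighbor to a segment that runs to the right from $(0,\beta)$ with slope in $\frac1a+\ZZ$. So the two contributions~\eqref{eq:edge} cancel, and only the half-open horizontal edge remains:
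\begin{equation}\label{eq:trapezoid}
 J^\pm(\Theta^\pm;\lambda)\equiv\beta\lambda\,[\beta\lambda\in\ZZ],\qquad J^\mp(\Theta^\pm;\lambda)\equiv0 .
\end{equation}

In dimension $d$, put
\[
 \Theta_d^\pm\coloneqq\{(\bx,y)\in\RR^d:(x_j,y)\in\Theta^\pm\text{ for }1\le j\le d-1\}.
\]
The fractional faces are the faces of the facet $[0,\beta]^{d-1}\times\{\beta\}$, so all indices $m_i$ equal $a$. The fractional $(d-2)$-faces come in $d-1$ opposite pairs of volume $\beta^{d-2}$. The transverse cones of each pair are those of the two fractional vertices of $\Theta^\pm$. By~\eqref{eq:local},
\begin{equation}\label{eq:box}
 c_{d-1}(\Theta_d^\pm)\equiv\beta^{d-2}c_1(\Theta^\pm),\qquad c_{d-2}(\Theta_d^\pm)\equiv(d-1)\beta^{d-2}c_0(\Theta^\pm).
\end{equation}
Finally, $\Theta_d^\pm$ is lateral. The vector $\mp(2\be_1+\be_d)$ lies in $Z(\Theta^\pm_d)$ because $a\ge3$. The form $2y-x_1$ is at least $\beta$ on the fractional facet, and the rest of $\Theta_d^\pm$ lies within a distance of this facet that is bounded independently of $\beta$.

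\subsection{Arbitrary polygons}
Let $d=2$. Glue $\Theta^+$ and $\Theta^-$ by Lemma~\ref{lem:linear} to get a one-sided $\Gamma_1$ with $m_0=m_1=a$. By~\eqref{eq:trapezoid} and Lemma~\ref{lem:jumps}, $c_1(\Gamma_1)\equiv\beta\,[\beta\lambda\in\ZZ]$ and $c_0(\Gamma_1)\equiv0$.

Now repeat Section~\ref{sec:origin} with $\Gamma_1$ in place of the cube, and with $(m_0,m_1)=(p_0,1)$, $f_0(n)=-\{n/\ell_0\}$, and $f_1=0$. The added polygon has $c_1\equiv0$, and its $c_0$ satisfies (M2) and (M3). Since $a$ and $p_0$ divide $q_0$, the result is a model.

\subsection{Arbitrary polytopes of higher dimension}
Let $d\ge3$. Use Lemma~\ref{lem:linear} to glue $\Theta_d^+$, $\Theta_d^-$, and the flares of $\Delta^+$ and $\Delta^-$ with $p=p_{d-2}$. The result is a lateral polytope $\Gamma_0$ with $m_i(\Gamma_0)\mid q_i$. Choose an even $h$ such that all its jumps occur in $\frac1h\ZZ$, and define the target functions
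\begin{align*}
 f_{d-1}(\lambda)&\coloneqq\beta^{d-1}[\beta\lambda\in\ZZ],\\
 f_i(\lambda)&\coloneqq\psi_{p_i}(\lambda)-\{\lambda/\ell_i\}\,[h\lambda\in\ZZ]\qquad(i\le d-2).
\end{align*}
Each $f_i$ is $p_i$-periodic, and its integer periods are exactly the multiples of $p_i$. This is clear for $i=d-1$. For $i\le d-2$, restriction to $\ZZ$ shows that an integer period is a multiple of $\ell_i$. It is therefore a period of the second summand, hence of $\psi_{p_i}$.

By~\eqref{eq:triangle}--\eqref{eq:box} and Lemma~\ref{lem:flare}, we have $j^\pm_{d-1}(\Gamma_0)\equiv f_{d-1}$ and $j^\pm_{d-2}(\Gamma_0)\equiv\psi_{p_{d-2}}$. The remaining discrepancies are recorded by the $hq_i$-periodic functions on $\ZZ$
\begin{align*}
 g_{d-2}^\pm(n)&\coloneqq-h^{2-d}\left\{\tfrac n{h\ell_{d-2}}\right\},\\
 g_i^\pm(n)&\coloneqq h^{-i}\left(f_i-j_i^\pm(\Gamma_0)\right)\left(\tfrac nh\right)\qquad(i\le d-3).
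\end{align*}
Theorem~\ref{thm:universal}, applied in dimension $d-1$, gives a common $M$ and one-sided polytopes $\Qol^\pm\subseteq\RR^{d-1}$. They satisfy $m_i(\Qol^\pm)\mid hq_i$, and $\ehr(\Qol^\pm;n)-M\sum_ig_i^\pm(n)n^i$ is a polynomial.

Put $T=q_0+1$, $h^+=hq_0$, and $h^-=2hq_0$, so that $h^+<hT<h^-$. Consider the frusta
\[
 \Pi^\pm\coloneqq\{(\bx,y):\ \bx\in y\,\Qol^\pm,\ y\text{ between }hT\text{ and }h^\pm\}.
\]
Their side facets have height $0$, and the facet at $y=h^\pm$ is a lattice polytope. The facet at $y=hT$ is upper for $\Pi^+$ and lower for $\Pi^-$. Hence $J^\mp(\Pi^\pm)\equiv0$, and
\begin{align*}
 J^\pm(\Pi^\pm;\lambda)&=[hT\lambda\in\ZZ]\,\ehr(\Qol^\pm;hT\lambda)\\
 &\equiv M\sum_{i=0}^{d-1}\left(f_i-j_i^\pm(\Gamma_0)\right)(T\lambda)\,(T\lambda)^i .
\end{align*}
All fractional faces of $\Pi^\pm$ lie in the facet at $y=hT$, so $m_i(\Pi^\pm)\mid q_i$.

The frusta are also lateral. Choose a nonzero $\bz'\in Z(\Qol^\pm)$ and a linear form $\xi'$ with $\xi'(\bz')=1$. For large $H$, the vector $(H\bz',\mp1)$ lies in $Z(\Pi^\pm)$. The form $y\pm\xi'(\bx)/H$ vanishes on this vector and is positive on $\Pi^\pm$.

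The dilate $T\Gamma_0$ is lateral too, with $m_i(T\Gamma_0)\mid q_i$. By Lemma~\ref{lem:linear} we can glue $\Pi^+$, $\Pi^-$, and $M$ copies of $T\Gamma_0$ into a lateral polytope $\Gamma$ satisfying (M1). Its jumps are
\[
 J^+(\Gamma;\lambda)\ \equiv\ J^-(\Gamma;\lambda)\ \equiv\ M\sum_{i=0}^{d-1}f_i(T\lambda)\,(T\lambda)^i .
\]
Lemma~\ref{lem:jumps} gives $c_i(\Gamma;\lambda)\equiv MT^if_i(T\lambda)$. Since $p_i\mid T-1$, the functions $f_i(T\lambda)$ and $f_i(\lambda)$ have the same integer periods and agree on $\ZZ$. There $f_i(n)$ is $-\{n/\ell_i\}$ for $i\le d-2$, and $\beta^{d-1}[\,\ell_{d-1}\mid n\,]$ for $i=d-1$. So (M2) and (M3) hold, and $\Gamma$ is a model. Lemma~\ref{lem:model} completes the proof of Theorem~\ref{thm:main}.\qed

\end{document}
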